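\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hL}{\widehat L}
\newcommand{\hl}{\widehat\ell}

\title{On the suboptimality of Exp3 for every choice of temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the adversarial bandit problem with $K$ arms and $T$ rounds, the minimax
regret is of order $\sqrt{KT}$. The classical procedure for this problem is
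Exp3, which draws arm $i$ with probability proportional to
$\exp(-\eta_t\hL_{t-1}(i))$, where $\hL_{t-1}(i)$ is an importance-weighted
estimate of its cumulative loss and $\eta_t$ is an inverse temperature. Its
standard guarantee is $\sqrt{2KT\log K}$.

We ask whether a sharper analysis or a better tuning can remove the logarithm,
and prove three results for $K\to\infty$ and $T\geq K^6$. First, every
nonincreasing sequence $(\eta_t)$, even one chosen from the data, has regret at
least $(1-o(1))\sqrt{2KT\log K}$ on some deterministic loss sequence. Thus both
the logarithm and the constant are exact. Second, we find the worst-case regret,
with its leading constant, of constant and polynomially decreasing schedules.
Third, if the tuning does not depend on the horizon, the best constant is $2$
instead of $\sqrt2$. The lower bounds also hold with implicit exploration.
\end{abstract}

\section{Introduction and main results}

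This article concerns the worst-case regret of exponential weights under bandit
feedback. We begin with the model and the algorithm.

A sequence $\ell=(\ell_t)_{t\leq T}$ of vectors in $[0,1]^K$ is fixed in
advance. In round $t$, the player draws an arm $A_t\in\{1,\ldots,K\}$ and
observes only $\ell_t(A_t)$. The \emph{regret} on $\ell$ and the
\emph{worst-case regret} are
\[
R_T(\ell)=\E\sum_{t=1}^T\ell_t(A_t)-\min_{i\leq K}\sum_{t=1}^T\ell_t(i),
\qquad \cR_T=\sup_\ell R_T(\ell).
\]
Let $\mathcal H_t$ be the $\sigma$-field generated by the first $t$ rounds and
by any auxiliary randomness used for tuning, and write
$\E_t=\E[\,\cdot\mid\mathcal H_{t-1}]$.

\begin{definition}\label{def:rule}
A \emph{tuning rule} selects, before each round $t$ and from the past
observations, two numbers $\eta_t$ and $\beta_t$ such that
\[
\eta_1\geq\eta_2\geq\cdots>0\qquad\text{and}\qquad 0\leq\beta_t\leq\min\{\eta_t,1\}.
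\]
The rule may depend on $K$ and $T$. It is \emph{horizon-free} if it does not
depend on $T$. The algorithm \emph{Exp3} with this rule draws $A_t$ from
\begin{equation}\label{eq:exp3}
p_t(i)=\frac{\exp(-\eta_t\hL_{t-1}(i))}{\sum_{k}\exp(-\eta_t\hL_{t-1}(k))},
\qquad\text{where}\quad
\hL_t=\sum_{s\leq t}\hl_s,\quad
\hl_s(i)=\frac{\ell_s(i)\1\{A_s=i\}}{p_s(i)+\beta_s}.
\end{equation}
\end{definition}

We call $1/\eta_t$ the \emph{temperature}. For $\beta_t=0$, \eqref{eq:exp3} is
the form of Exp3 that appears in the monographs \cite{BC,LS}. The choice
$\beta_t=\eta_t/2$ gives Exp3-IX \cite{Neu}. Data-dependent rules include those
that lower $\eta_t$ as an empirical variance or mixability gap accumulates, in
the manner of \cite{RGEK}.

Exp3 was introduced in \cite{ACFS}, together with an upper bound of order
$\sqrt{KT\log K}$ and a lower bound of order $\sqrt{KT}$ that applies to all
algorithms. For $\beta_t=0$ and deterministic $(\eta_t)$, the upper bound takes
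the form
\begin{equation}\label{eq:upper}
\cR_T\leq\frac{\log K}{\eta_T}+\frac K2\sum_{t=1}^T\eta_t
\end{equation}
(see \cite[Theorem 3.1]{BC}; we recall the proof in Section~\ref{sec:prelim}).
The right-hand side equals $\sqrt{2KT\log K}$ for
$\eta_t=\sqrt{2\log K/(KT)}$, and is at most $2\sqrt{KT\log K}$ for the
horizon-free choice $\eta_t=\sqrt{\log K/(Kt)}$. The minimax rate was later
shown to be $\sqrt{KT}$ \cite{AB}; see \cite{ZL} for a sharper constant. These
results replace the exponential by a polynomial weight function, so they do not
decide the following question.

\begin{question}\label{qu}
Is there a tuning rule for which Exp3 attains the minimax rate $\sqrt{KT}$? If
not, what is the smallest worst-case regret that it can attain?
\end{question}

Several related negative results are known. With full information, lower bounds
for Hedge with particular learning rates appear in \cite{MG}, and limits on
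Optimistic Hedge in games are studied in \cite{DEEK}. In stochastic bandits,
Thompson sampling with Gaussian priors has worst-case regret of order
$\sqrt{KT\log K}$ \cite{AG}, and exponential weights applied to empirical means
are suboptimal for monotone learning rates \cite{CGLN}. None of these results
concerns importance-weighted estimates. For Exp3 itself, it is known that the
realized regret can have very heavy tails \cite[Chapter 11]{LS}, but that does
not give a bound on its expectation.

The term $(\log K)/\eta_T$ in \eqref{eq:upper} is easy to believe: it is the
time needed to raise a weight from $1/K$ to a constant. The difficulty is the
second term. The original algorithm of \cite{ACFS} mixes the weights with the
uniform distribution in proportion $K\eta$, and so pays such a term by
construction. Algorithm \eqref{eq:exp3} has no forced exploration, and in its
analysis the term arises only as an upper bound on a variance. We are not aware
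of an earlier lower bound that matches \eqref{eq:upper}, or of one that covers
data-dependent temperatures. Our first result answers Question~\ref{qu}.

\begin{maintheorem}\label{thA}
There exist absolute constants $K_0$ and $c$ with the following property. For
$K\geq K_0$ and $T\geq K^6$ there is a family of at most $K$ loss sequences,
depending only on $K$ and $T$, such that for every tuning rule one of them
satisfies
\[
R_T(\ell)\geq\Bigl(1-c\,\frac{\log\log K}{\log K}\Bigr)\sqrt{2KT\log K}.
\]
\end{maintheorem}

Together with \eqref{eq:upper}, this shows that the infimum of $\cR_T$ over all
tuning rules is $(1+o(1))\sqrt{2KT\log K}$. In the worst case, no rule improves
to first order on the best constant temperature.

The next result shows that \eqref{eq:upper} also gives the true regret of
schedules that are not optimally tuned.

\begin{maintheorem}\label{thB}
Fix $a>0$ and $0\leq\alpha<1$. Let $\beta_t=0$ and
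$\eta_t=a\,(T/t)^\alpha\sqrt{\log K/(KT)}$. Then, as $K\to\infty$ and uniformly
in $T\geq K^6$,
\[
\cR_T=(1+o(1))\Bigl(\frac1a+\frac{a}{2(1-\alpha)}\Bigr)\sqrt{KT\log K}.
\]
\end{maintheorem}

Among these schedules, the horizon-free ones have $\alpha=1/2$, and their best
constant is $2$. Our last result shows that no other horizon-free rule does
better, even if it uses the data.

\begin{maintheorem}\label{thC}
There exist absolute constants $K_0$ and $c$ such that, for $K\geq K_0$, every
horizon-free tuning rule satisfies
\[
\limsup_{T\to\infty}\frac{\cR_T}{\sqrt{KT\log K}}\geq2-c\,\frac{\log\log K}{\log K}.
\]
\end{maintheorem}

Thus, for Exp3 with many arms, not knowing the horizon costs a factor $\sqrt2$.

Section~\ref{sec:comments} explains the mechanism behind these results and their
scope. Section~\ref{sec:prelim} collects estimates on Gibbs weights, and the last
three sections contain the proofs. The letters $c$ and $C$ denote positive
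absolute constants whose values may differ between occurrences, and we write
$\kappa=\log K$.

\section{Comments}\label{sec:comments}

We first describe informally why the variance term is really paid. Suppose that
$\eta$ is constant, that most of the weight sits on arms with loss $1-\Delta$,
and that arm $j$ has loss $1$. Its estimated loss has variance about $1/p(j)$.
Since the exponential is convex, this noise raises the expected weight of the
arm. For $p(j)\gg\eta$ and $\Delta\gg K\eta$, the expected change of $p(j)$ in one
round is about
\[
\frac{\eta^2}{2}-\eta\Delta\,p(j).
\]
The weight therefore settles around $\eta/(2\Delta)$, and the arm costs $\eta/2$
per round, whatever the value of $\Delta$. Nearly $K$ such arms cost $K\eta/2$
per round. If the good arms are tied and there are $K^{1-o(1)}$ of them, the
adversary can then single one out at the very end and collect a further
$(\log K)/\eta$.

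Two points in this picture need proof. The first is that $p(j)\gg\eta$ in almost
all rounds. This is not automatic, because a draw at a very small probability
can suppress an arm for a long time. The second is that the approximation fails
at low temperatures, and a data-dependent rule may remain there for as long as it
wishes. We treat the first point with a fractional power of the weight, and the
second with a counting argument that is valid for arbitrarily large $\eta_t$.

The argument does not rely on the player's ignorance, except for the identity of
the arm that is singled out at the end. The rule may know all the other losses in
advance.

Recentering the estimator does not remove the logarithm. Consider
$b+(\ell_t(i)-b)\1\{A_t=i\}/p_t(i)$ for a fixed $b\in[0,1)$. On the losses
$b+(1-b)\ell_t$, the resulting algorithm coincides with \eqref{eq:exp3} run on
$\ell_t$ with rates $(1-b)\eta_t$ and $\beta_t=0$. Hence Theorems~\ref{thA}
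and~\ref{thC} hold for it, with an additional factor $1-b$.

Finally, we state what is not covered. The results are asymptotic in $K$, and we
have not optimized the condition $T\geq K^6$. We do not treat sequences
$(\eta_t)$ that may increase, or restarts, or mixing with the uniform
distribution in a proportion unrelated to $\eta_t$.

\section{Preliminary results on Gibbs weights}\label{sec:prelim}

For $L\in[0,\infty)^K$ and $\eta>0$, set
\[
F(L,\eta)=-\frac1\eta\log\Bigl(\frac1K\sum_{i}e^{-\eta L(i)}\Bigr),
\qquad
\pi(i;L,\eta)=\frac1K\,e^{-\eta(L(i)-F(L,\eta))}.
\]
Thus $p_t=\pi(\cdot\,;\hL_{t-1},\eta_t)$. We have
$0\leq F(L,\eta)\leq\min_iL(i)+\kappa/\eta$. Since $e^{-F(L,\eta)}$ is a power
mean of order $\eta$, the function $F(L,\cdot)$ is nonincreasing. This potential
and its monotonicity are the standard tools in upper bounds for exponential
weights \cite{BC,RGEK}.

We split the passage from $p_t$ to $p_{t+1}$ into an update at a fixed
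temperature, which leads to $p_t^+=\pi(\cdot\,;\hL_t,\eta_t)$, and a change of
temperature. The first lemma deals with the change of temperature.

\begin{lemma}\label{lem:temp}
Let $0<\eta'\leq\eta$, $p=\pi(i;L,\eta)$ and $p'=\pi(i;L,\eta')$. Then:
\begin{enumerate}
\item $\min\{Kp',1\}\geq\min\{Kp,1\}$;
\item if $0<\theta\leq1/\kappa$, then $(Kp')^\theta/\eta'\geq(Kp)^\theta/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\eta'/\eta\leq1$. Since $F(L,\eta')\geq F(L,\eta)$, we have
$Kp'\geq(Kp)^\rho$, which gives the first claim. Since $Kp\leq K$,
\[
(Kp')^\theta\geq(Kp)^\theta K^{-\theta(1-\rho)}\geq(Kp)^\theta e^{\rho-1}\geq\rho\,(Kp)^\theta.
\qedhere
\]
\end{proof}

We turn to the update. Put
\[
Z_t=\sum_ip_t(i)e^{-\eta_t\hl_t(i)},\qquad\xi_t=-\log Z_t\geq0.
\]
Then $p_t^+(i)=p_t(i)\exp(\xi_t-\eta_t\hl_t(i))$ and
$\xi_t/\eta_t=F(\hL_t,\eta_t)-F(\hL_{t-1},\eta_t)$. By the monotonicity of $F$,
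for all $s\leq s'$ and every arm $j$,
\begin{equation}\label{eq:level}
\sum_{t=s}^{s'}\frac{\xi_t}{\eta_t}\leq F(\hL_{s'},\eta_{s'})
\leq\hL_{s'}(j)+\frac{\kappa}{\eta_{s'}}.
\end{equation}
The effect of the estimation noise is measured by the increasing function
\begin{equation}\label{eq:h}
h(x)=1-\frac{1-e^{-x}}x=\int_0^1(1-e^{-sx})\,ds,
\qquad\text{which satisfies}\quad\frac x2-\frac{x^2}6\leq h(x)\leq\frac x2 .
\end{equation}

\begin{lemma}\label{lem:step}
Fix a round $t$ and omit it from the notation. Then
\begin{equation}\label{eq:xi}
\E_t\xi\geq\eta\Bigl(\sum_ip(i)\ell(i)-K\beta-\frac{K\eta}2\Bigr).
\end{equation}
Suppose in addition that $K\geq4$, $\eta\leq1/2$ and $\ell\in[1-\Delta,1]^K$.
Then $\xi\leq2\eta$ and, for every arm $j$ and every $0<\theta\leq1$,
\begin{align}
\E_t\Bigl(\frac{p^+(j)}{p(j)}\Bigr)^\theta
&\geq1+\theta\eta\Bigl[h\Bigl(\frac{\theta\eta}{p(j)}\Bigr)-\Delta-2K\eta\Bigr],
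\label{eq:power}\\
\E_t\bigl(p^+(j)-p(j)\bigr)^2&\leq5\eta^2p(j).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
We have
$\xi\geq1-Z\geq\sum_ip(i)\bigl(\eta\hl(i)-\eta^2\hl(i)^2/2\bigr)$. Moreover,
\[
p(i)\,\E_t\hl(i)=\frac{p(i)^2\ell(i)}{p(i)+\beta}\geq p(i)\ell(i)-\beta,
\qquad p(i)\,\E_t\hl(i)^2\leq1.
\]
This proves \eqref{eq:xi}.

Now make the additional assumptions. Since
$1-Z\leq\eta\,p(A)\hl(A)\leq\eta\leq1/2$, both $\xi$ and $1/Z-1$ are at most
$2\eta$. For $a,b\geq0$ we have $e^{a-b}\geq(1+a)e^{-b}\geq e^{-b}+a-ab$. Apply
this with $a=\theta\xi$ and $b=\theta\eta\hl(j)$, and write $p=p(j)$. The three
resulting terms satisfy
\begin{gather*}
\E_te^{-b}\geq1-p\,(1-e^{-\theta\eta/p})=1-\theta\eta\bigl(1-h(\theta\eta/p)\bigr),\\
\E_ta\geq\theta\eta\bigl(1-\Delta-\tfrac32K\eta\bigr),
\qquad\E_t(ab)\leq2\theta\eta^2.
\end{gather*}
Here we used \eqref{eq:xi}, $\beta\leq\eta$ and $\E_t\hl(j)\leq1$. Since
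$2\eta\leq K\eta/2$, this gives \eqref{eq:power}.

Finally, if $A\neq j$, then $0\leq p^+(j)-p=p\,(1/Z-1)\leq2\eta p$. If $A=j$,
which has probability $p$, then $p\geq p^+(j)\geq pe^{-\eta/p}\geq p-\eta$. Hence
the left-hand side of \eqref{eq:second} is at most $4\eta^2p^2+\eta^2p$.
\end{proof}

When $\beta_t=0$ and $(\eta_t)$ is deterministic, the upper bound
\eqref{eq:upper} follows by taking expectations in \eqref{eq:level} and using
\eqref{eq:xi}.

\section{Proof of Theorem \ref{thA}}\label{sec:A}

We first describe the loss sequences. Let $K\geq K_0$, and let the integers
$n,T$ and the real number $\Lambda$ satisfy
\begin{equation}\label{eq:param}
n\geq K^6/2,\qquad T\geq n+n^{3/4},\qquad\log(Kn^2)\leq\Lambda\leq5\log n.
\end{equation}
Set $\Delta=\Lambda^{-4}$ and $m=\lceil K/\kappa\rceil$. Call the arms
$1,\ldots,m$ \emph{good} and the others \emph{bad}. For each good arm $i$, define
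a sequence $\ell^{(i)}$ with two phases:
\begin{itemize}
\item in rounds $t\leq n$, every good arm has loss $1-\Delta$ and every bad arm
has loss $1$;
\item in rounds $n<t\leq T$, arm $i$ has loss $0$ and every other arm has loss
$1$.
\end{itemize}
The first phase does not depend on $i$. Hence neither does the law of
$\eta_1,\ldots,\eta_{n+1}$. Put $u_n=\sqrt{\kappa/(Kn)}$, so that
$Knu_n=\kappa/u_n=\sqrt{Kn\kappa}$, and define
\[
\Gamma_n=\frac K2\sum_{t=1}^n\min\{\eta_t,\kappa u_n\}
+\frac{\kappa}{\max\{\eta_{n+1},u_n/\kappa\}}.
\]
This is a truncated version of the right-hand side of \eqref{eq:upper}. All three
theorems follow from the next estimate.

\begin{proposition}\label{prop:main}
There exist absolute constants $K_0$ and $c$ such that, if $K\geq K_0$ and
\eqref{eq:param} holds, every tuning rule satisfies
\[
\frac1m\sum_{i=1}^mR_T(\ell^{(i)})\geq(1-\eps_K)\,\E\Gamma_n-\eps_K\sqrt{Kn\kappa},
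\qquad\text{where }\eps_K=c\,\frac{\log\kappa}{\kappa}.
\]
\end{proposition}

For the proof, introduce
\[
\eta_-=\frac{u_n}\kappa,\qquad\eta_+=\kappa u_n,\qquad
\bar\eta=\frac{\Delta}{K\Lambda},\qquad\hat\eta=\max\{\eta_{n+1},\eta_-\}.
\]
We have $K\leq(2n)^{1/6}$, $\kappa\leq\Lambda\leq5\log n$ and
$1/\eta_-=\sqrt{Kn\kappa}$. If $K_0$ is large enough, it follows that
$\Delta\leq1/3$, $m\leq K/2$, $\eps_K\leq1/2$, and
\begin{equation}\label{eq:sizes}
\eta_-\leq\eta_+\leq\bar\eta\leq\frac12,\qquad
\frac{\Lambda^3}{\eta_-}\leq\frac n{\Lambda^2},\qquad
\frac\kappa{\eta_-}\leq n^{3/4},\qquad
90K^{5/2}\Lambda^{12}\sqrt n\leq\frac n{\Lambda^2}.
\end{equation}

Let $\nu$ be the number of rounds $t\leq n$ with $\eta_t>\bar\eta$, and let
$\sigma$ be the number of rounds $t\leq n$ with $\eta_t\geq\eta_-$. Since
$(\eta_t)$ is nonincreasing, the events $\{t\leq\nu\}$ and $\{t\leq\sigma\}$
belong to $\mathcal H_{t-1}$, and
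\[
\cM=\{t\leq n:\eta_-\leq\eta_t\leq\bar\eta\}=\{\nu+1,\ldots,\sigma\}.
\]
Let $N(j)$ be the number of draws of arm $j$ in the first phase. The regret of
that phase is
\[
R^{\mathrm I}=\Delta\sum_{j>m}\E N(j).
\]

Let $\Omega$ be the event that $p_t(A_t)\geq e^{-\Lambda}$ for all $t\leq n$. By
\eqref{eq:param},
\[
\Pro[\Omega^c]\leq nKe^{-\Lambda}\leq1/n.
\]
Set $D_t(j)=\1\{p_t(j)\geq e^{-\Lambda}\}$. On $\Omega$ we have
$\hl_t(j)=\hl_t(j)D_t(j)$ for all $t\leq n$. Since $\E_t\hl_t(j)\leq1$, it follows
that
\begin{equation}\label{eq:trunc}
\E\bigl[\hL_\tau(j)\1_\Omega\bigr]\leq\E\sum_{t\leq\tau}D_t(j)
\qquad\text{for }\tau=\nu\text{ and for }\tau=\sigma.
\end{equation}

We first show that a rule with small regret cannot spend many rounds at a low
temperature.

\begin{lemma}\label{lem:cold}
If $R^{\mathrm I}\leq\kappa\sqrt{Kn\kappa}$, then $\E\nu\leq n/\Lambda^2$.
\end{lemma}

\begin{proof}
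Put $M_t=\min_i\hL_t(i)$ and $w=\Lambda/\bar\eta=K\Lambda^6$. Since
$p_t(i)\leq\exp(-\eta_t(\hL_{t-1}(i)-M_{t-1}))$,
\begin{equation}\label{eq:window}
t\leq\nu\ \text{ and }\ D_t(i)=1\quad\Longrightarrow\quad
M_{t-1}\leq\hL_{t-1}(i)\leq M_{t-1}+w.
\end{equation}
We claim that on $\Omega$, for all real $a$ and all $b\geq0$,
\begin{equation}\label{eq:count}
\bigl|\{t\leq\nu:M_{t-1}\in[a,a+b]\}\bigr|\leq K\bigl(3(b+w)+1\bigr).
\end{equation}
Indeed, if arm $i$ is drawn in such a round, then $\hL_{t-1}(i)\in[a,a+b+w]$ by
\eqref{eq:window}. Each draw increases $\hL(i)$ by at least
$(1-\Delta)/2\geq1/3$. So each arm accounts for at most $3(b+w)+1$ of these
rounds.

Fix an arm $j$. We use \eqref{eq:count} twice. Taking $a=0$ and $b=M_\nu$ gives,
on $\Omega$,
\[
\nu\leq3K\hL_\nu(j)+4Kw.
\]
Next, $\hL_{t-1}(j)$ takes at most $N(j)+1$ values for $t\leq n$. For each such
value $v$, the rounds $t\leq\nu$ with $\hL_{t-1}(j)=v$ and $D_t(j)=1$ satisfy
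$M_{t-1}\in[v-w,v]$, by \eqref{eq:window}. Hence, on $\Omega$,
\[
\sum_{t\leq\nu}D_t(j)\leq7Kw\,(N(j)+1).
\]
Both $\nu$ and the last sum are at most $n$, and $\Pro[\Omega^c]\leq1/n$. By
\eqref{eq:trunc},
\[
\E\nu\leq3K\bigl(7Kw\,(\E N(j)+1)+1\bigr)+4Kw+1\leq30K^3\Lambda^6\,(\E N(j)+1).
\]
Some bad arm $j$ satisfies
$\E N(j)\leq2R^{\mathrm I}/(\Delta K)\leq2\Lambda^6\sqrt{n/K}$. For this arm the
bound reads $\E\nu\leq90K^{5/2}\Lambda^{12}\sqrt n$, and we conclude by
\eqref{eq:sizes}.
\end{proof}

The next two lemmas use the following observation. Let $Y_t$ and $Y_t^+$ be
nonnegative random variables, uniformly bounded for $t\in\cM$, such that
$Y_{t+1}\geq Y_t^+$ whenever $t,t+1\in\cM$. Since $\cM$ is an interval and
$\{t\in\cM\}\in\mathcal H_{t-1}$,
\begin{equation}\label{eq:telescope}
\E\sum_{t\in\cM}\E_t\bigl(Y_t^+-Y_t\bigr)\leq\E\bigl[Y_\sigma^+\1\{\cM\neq\emptyset\}\bigr].
\end{equation}
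Note also that all parts of Lemma~\ref{lem:step} apply in the rounds of $\cM$,
and that $K\eta_t\leq\Delta/\Lambda$ in those rounds.

We now show that the weight of an arm is rarely below $\Lambda\eta_t$.

\begin{lemma}\label{lem:active}
For an arm $j$, let $I(j)=|\{t\in\cM:p_t(j)<\Lambda\eta_t\}|$. Then
$\E I(j)\leq\E\nu+Cn/\Lambda^2$.
\end{lemma}

\begin{proof}
Write $p_t=p_t(j)$. We first count the rounds of $\cM$ with $p_t<e^{-\Lambda}$.
By \eqref{eq:level},
\[
\hL_\sigma(j)\geq\sum_{t\in\cM}\frac{\xi_t}{\eta_t}-\frac\kappa{\eta_-},
\]
which also holds if $\cM$ is empty. By Lemma~\ref{lem:step}, each term of the sum
lies in $[0,2]$ and has conditional expectation at least $1-2\Delta$. Therefore
\eqref{eq:trunc} gives
\[
\E\nu+\E\sum_{t\in\cM}D_t(j)\geq\E\bigl[\hL_\sigma(j)\1_\Omega\bigr]
\geq(1-2\Delta)\,\E|\cM|-2-\frac\kappa{\eta_-}.
\]
It follows that
\begin{equation}\label{eq:deep}
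\E\bigl|\{t\in\cM:p_t<e^{-\Lambda}\}\bigr|\leq\E\nu+2\Delta n+2+\frac\kappa{\eta_-}.
\end{equation}

To count the remaining rounds, take $\theta=1/\Lambda\leq1/\kappa$ and
\[
Y_t=\frac{(Kp_t)^\theta}{\eta_t},\qquad Y_t^+=\frac{(Kp_t^+)^\theta}{\eta_t}.
\]
By Lemma~\ref{lem:temp}, $Y_{t+1}\geq Y_t^+$. Since $K^\theta\leq e$, we have
$Y_t^+\leq e/\eta_-$ on $\cM$. By \eqref{eq:power}, for $t\in\cM$,
\[
\E_t(Y_t^+-Y_t)\geq\theta\,(Kp_t)^\theta\bigl[h(\theta\eta_t/p_t)-2\Delta\bigr].
\]
Thus \eqref{eq:telescope} yields
\[
\E\sum_{t\in\cM}(Kp_t)^\theta\,h(\theta\eta_t/p_t)\leq2e\Delta n+\frac{e\Lambda}{\eta_-}.
\]
If $e^{-\Lambda}\leq p_t<\Lambda\eta_t$, then $(Kp_t)^\theta\geq1/e$ and, by
\eqref{eq:h}, $h(\theta\eta_t/p_t)\geq h(\Lambda^{-2})\geq1/(3\Lambda^2)$. Hence
\begin{equation}\label{eq:shallow}
\E\bigl|\{t\in\cM:e^{-\Lambda}\leq p_t<\Lambda\eta_t\}\bigr|
\leq6e^2\Lambda^2\Delta n+\frac{3e^2\Lambda^3}{\eta_-}.
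\end{equation}
Add \eqref{eq:deep} and \eqref{eq:shallow}, and use $\Delta=\Lambda^{-4}$ and
\eqref{eq:sizes}.
\end{proof}

We can now bound the regret of the first phase from below.

\begin{lemma}\label{lem:first}
Let $Q=\sum_{t\leq n}\min\{\eta_t,\eta_+\}$. Then
\[
R^{\mathrm I}\geq\Bigl(1-\frac C\kappa\Bigr)\frac K2\,\E Q
-\frac12\,\E\frac1{\hat\eta}-\frac C\kappa\sqrt{Kn\kappa}.
\]
\end{lemma}

\begin{proof}
Since $KQ\leq Kn\eta_+=\kappa\sqrt{Kn\kappa}$, there is nothing to prove if
$R^{\mathrm I}>\kappa\sqrt{Kn\kappa}$. Otherwise, Lemmas~\ref{lem:cold}
and~\ref{lem:active} give, for every arm $j$,
\begin{equation}\label{eq:few}
\E\bigl(\nu+I(j)\bigr)\leq Cn/\Lambda^2.
\end{equation}

Fix a bad arm $j$ and write $p_t=p_t(j)$. Let
$f(x)=\int_0^x(1-Ky)_+\,dy$. This function is nondecreasing, it is constant and
equal to $1/(2K)$ for $x\geq1/K$, and $f'$ is $K$-Lipschitz. Put
\[
Y_t=\frac{f(p_t)}{\eta_t},\qquad Y_t^+=\frac{f(p_t^+)}{\eta_t}.
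\]
By the first part of Lemma~\ref{lem:temp}, $Y_{t+1}\geq Y_t^+$. If $\cM$ is not
empty, then $\eta_\sigma\geq\hat\eta$, so $Y_\sigma^+\leq1/(2K\hat\eta)$.

Let $t\in\cM$. By Taylor's formula, \eqref{eq:power} with $\theta=1$, and
\eqref{eq:second},
\[
\E_t(Y_t^+-Y_t)\geq f'(p_t)\,p_t\bigl[h(\eta_t/p_t)-\Delta-2K\eta_t\bigr]
-\tfrac52K\eta_tp_t.
\]
Since $1-Kp_t\leq f'(p_t)\leq1$, $f'\geq0$ and $p_th(\eta_t/p_t)\leq\eta_t/2$,
the right-hand side is at least
\[
p_t\,h(\eta_t/p_t)-(\Delta+5K\eta_t)\,p_t
\geq p_t\,h(\eta_t/p_t)-(1+5/\Lambda)\,\Delta\,p_t.
\]
Now $\E N(j)=\E\sum_{t\leq n}p_t$, so \eqref{eq:telescope} gives
\begin{equation}\label{eq:balance}
\Bigl(1+\frac5\Lambda\Bigr)\Delta\,\E N(j)
\geq\E\sum_{t\in\cM}p_t\,h(\eta_t/p_t)-\frac1{2K}\,\E\frac1{\hat\eta}.
\end{equation}

If $p_t\geq\Lambda\eta_t$, then $p_th(\eta_t/p_t)\geq(1-1/\Lambda)\,\eta_t/2$ by
\eqref{eq:h}. Each round $t\leq\nu$, and each round counted by $I(j)$,
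contributes at most $\eta_+$ to $Q$. Each round $\sigma<t\leq n$ contributes at
most $\eta_-$. Therefore
\[
\sum_{t\in\cM}p_t\,h(\eta_t/p_t)
\geq\frac12\Bigl(1-\frac1\Lambda\Bigr)\Bigl[Q-\eta_+\bigl(\nu+I(j)\bigr)-n\eta_-\Bigr].
\]
By \eqref{eq:few} and $\Lambda\geq\kappa$, the two subtracted terms have total
expectation at most $Cnu_n/\kappa$. Insert this into \eqref{eq:balance} and sum
over the $K-m\geq K(1-2/\kappa)$ bad arms. Since $Knu_n=\sqrt{Kn\kappa}$, the
claim follows.
\end{proof}

It remains to estimate the regret $R^{\mathrm{II}}(i)$ incurred on $\ell^{(i)}$ in
rounds $n+1,\ldots,T$.

\begin{lemma}\label{lem:secondphase}
We have $m^{-1}\sum_{i\leq m}R^{\mathrm{II}}(i)\geq(\log m-2)\,\E(1/\hat\eta)$.
\end{lemma}

\begin{proof}
Fix a good arm $i$ and condition on $\mathcal H_n$, which determines $\hat\eta$.
Let
\[
S=\{k\neq i:\hL_n(k)\leq\hL_n(i)\},\qquad r(i)=|S|+1.
\]
For $t>n$ put
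\[
v_t(k)=\exp\bigl(-\eta_t(\hL_{t-1}(k)-\hL_n(k))\bigr)\leq1,
\qquad U_t=1+\sum_{k\in S}v_t(k).
\]
Then $U_{n+1}=r(i)$. Since $\hL(i)$ does not change during the second phase,
$p_t(i)\leq1/U_t$.

We claim that $\E_t(1/U_{t+1})\leq(1+\eta_t)/U_t$. This is clear if $S$ is empty.
Otherwise, put
\[
d_t=\sum_{k\in S}v_t(k)\bigl(1-e^{-\eta_t\hl_t(k)}\bigr).
\]
At most one term of this sum is nonzero, so $d_t\leq1$. Moreover,
$\E_td_t\leq\eta_t(U_t-1)$. Lowering $\eta$ can only increase the numbers $v(k)$,
so $U_{t+1}\geq U_t-d_t$. Hence
\[
\frac1{U_{t+1}}\leq\frac1{U_t}+\frac{d_t}{U_t(U_t-1)},
\]
and the claim follows by taking conditional expectations.

Since $\eta_t\leq\hat\eta$ for $t>n$, we obtain
$\E[p_{n+1+s}(i)\mid\mathcal H_n]\leq e^{\hat\eta s}/r(i)$ for $0\leq s<T-n$. The
regret in round $t$ is $1-p_t(i)$, and
$T-n\geq\kappa/\eta_-\geq(\log r(i))/\hat\eta$ by \eqref{eq:param} and
\eqref{eq:sizes}. So the conditional regret of the second phase is at least
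\[
\sum_{s=0}^{T-n-1}\Bigl(1-\frac{e^{\hat\eta s}}{r(i)}\Bigr)_+
\geq\int_0^{(\log r(i))/\hat\eta}\Bigl(1-\frac{e^{\hat\eta s}}{r(i)}\Bigr)\,ds
\geq\frac{\log r(i)-1}{\hat\eta}.
\]
If the good arms are ordered by increasing $\hL_n$, the $k$-th one has $r\geq k$.
Thus the average of $\log r(i)$ over $i\leq m$ is at least
$(\log m!)/m\geq\log m-1$. The law of the first phase does not depend on $i$, so
we may average over $i$ and take expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
On $\ell^{(i)}$, arm $i$ is a best arm in every round. Hence
$R_T(\ell^{(i)})=R^{\mathrm I}+R^{\mathrm{II}}(i)$. Add the bounds of
Lemmas~\ref{lem:first} and~\ref{lem:secondphase}, and use
$\log m\geq\kappa-\log\kappa$ and $\Gamma_n=KQ/2+\kappa/\hat\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Take $n=T-\lceil T^{3/4}\rceil$ and $\Lambda=3\log n$, which satisfy
\eqref{eq:param}. Let $x=\eta_{n+1}/u_n$. Since $\eta_t\geq\eta_{n+1}$ for
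$t\leq n$,
\[
\Gamma_n\geq\Bigl(\frac12\min\{x,\kappa\}+\min\{1/x,\kappa\}\Bigr)\sqrt{Kn\kappa}
\geq\sqrt{2Kn\kappa}.
\]
The last step is the arithmetic--geometric mean inequality if
$1/\kappa\leq x\leq\kappa$, and follows from $\kappa\geq3$ otherwise. This bound
holds for every realization of the rule. Since $n\geq(1-2T^{-1/4})T$,
Proposition~\ref{prop:main} shows that one of the sequences
$\ell^{(1)},\ldots,\ell^{(m)}$ has the required regret.
\end{proof}

\section{Proof of Theorem \ref{thB}}

The upper bound follows from \eqref{eq:upper} and
$\sum_{t\leq T}(T/t)^\alpha\leq T/(1-\alpha)$.

For the lower bound, choose $n$ and $\Lambda$ as in the proof of
Theorem~\ref{thA}. The quantity $\Gamma_n$ is now deterministic, and
\[
\frac{\Gamma_n}{\sqrt{KT\kappa}}
=\frac1{2T}\sum_{t=1}^n\min\Bigl\{a\Bigl(\frac Tt\Bigr)^\alpha,\kappa\sqrt{\frac Tn}\Bigr\}
+\min\Bigl\{\frac1a\Bigl(\frac{n+1}T\Bigr)^\alpha,\kappa\sqrt{\frac nT}\Bigr\}.
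\]
As $K\to\infty$, we have $n/T\to1$ uniformly in $T\geq K^6$, so the second term
tends to $1/a$. For every fixed $B$, the lower limit of the first term is at least
$\frac12\int_0^1\min\{as^{-\alpha},B\}\,ds$. This integral expression tends to
$a/(2(1-\alpha))$ as $B\to\infty$. Proposition~\ref{prop:main} completes the
proof. \qed

\section{Proof of Theorem \ref{thC}}

We average Proposition~\ref{prop:main} over many horizons. Fix $K\geq K_0$ and a
horizon-free rule. Let $S\geq K^6$ be an integer and put $\Lambda=5\log S$. For
every integer $n\in[S,S^2]$, condition \eqref{eq:param} holds with this $\Lambda$
and with $T(n)=n+\lceil n^{3/4}\rceil$.

The loss vector of the first phase is the same for all these values of $n$, and
so is the rule. We may therefore define all the variables $\Gamma_n$ on a single
run of the algorithm, in which this vector is repeated indefinitely. Put
$x_t=\eta_t/u_t$. Since $\eta_{n+1}\leq\eta_n$ and $\kappa\geq2$,
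\[
\frac{\Gamma_n}{\sqrt{K\kappa}}\geq
\frac12\sum_{t=1}^n\min\Bigl\{\frac{x_t}{\sqrt t},\frac\kappa{\sqrt n}\Bigr\}
+\sqrt n\,\min\{1/x_n,2\}.
\]
Let $J$ be the set of integers in $[S,4S^2/\kappa^2]$. If $t\in J$ and
$t\leq n\leq\kappa^2t/4$, then $n\in[S,S^2]$ and
$\kappa/\sqrt n\geq2/\sqrt t$. Also,
\[
\sum_{t\leq n\leq\kappa^2t/4}n^{-3/2}\geq\int_t^{\kappa^2t/4}s^{-3/2}\,ds
=\frac2{\sqrt t}\Bigl(1-\frac2\kappa\Bigr).
\]
Exchanging the order of summation gives
\[
\sum_{n=S}^{S^2}\frac1n\cdot\frac{\Gamma_n}{\sqrt{Kn\kappa}}
\geq\Bigl(1-\frac2\kappa\Bigr)\sum_{t\in J}\frac{\min\{x_t,2\}+\min\{1/x_t,2\}}t
\geq2\Bigl(1-\frac2\kappa\Bigr)\sum_{t\in J}\frac1t,
\]
because $\min\{x,2\}+\min\{1/x,2\}\geq2$ for every $x>0$.

As $S\to\infty$ with $K$ fixed, both $\sum_{n=S}^{S^2}1/n$ and
$\sum_{t\in J}1/t$ equal $(1+o(1))\log S$. Taking expectations, we find an integer
$n\in[S,S^2]$ such that
\[
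\E\Gamma_n\geq\bigl(2-4/\kappa-o(1)\bigr)\sqrt{Kn\kappa}.
\]
Apply Proposition~\ref{prop:main} with this $n$. Since $T(n)/n\to1$ and
$T(n)\geq S$, letting $S\to\infty$ gives
\[
\limsup_{T\to\infty}\frac{\cR_T}{\sqrt{KT\kappa}}\geq(1-\eps_K)(2-4/\kappa)-\eps_K,
\]
which is the claim. \qed

\end{document}
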